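# No Sharp Phase Transition in Threshold Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In threshold group testing (TGT), a test on a set of items is positive exactly when the set contains at least $t$ defectives. Recent work located a sharp phase transition for the exact recovery of $k=n^\theta$ defectives on constant-column designs, matched it by an efficient algorithm, and conjectured that the same transition governs all non-adaptive designs. We prove that over all designs there is in general no sharp transition at any location. For every large fixed $t$ and every $\theta\ge 1-t^{-1/2}\log^{-17}t$, the optimal success probability is bounded away from both $0$ and $1$ on a window of test numbers of constant relative width. Up to the logarithmic factor, this covers all $\theta$ for which the conjectured threshold exceeds the counting bound. The main tool is a lower bound on the probability that a Poisson process puts exactly $t-1$ points into none of a family of arbitrarily overlapping sets. It replaces the FKG inequality, which does not apply for $t\ge2$.

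## 1. Introduction

Suppose that $k$ out of $n$ items are defective, and that we wish to find them by testing pools of items, all chosen in advance. In the classical problem of Dorfman [11], a test reveals whether its pool contains a defective. In *threshold group testing*, introduced by Damaschke [9], it reveals whether the pool contains at least $t$ defectives.

For $t=1$ and $k=n^\theta$, the best achievable success probability jumps from $o(1)$ to $1-o(1)$ at an explicit number of tests [6]. For $t\ge2$, van der Hofstad, Müller and Riddlesden [13] found such a jump on constant-column designs, subject to an analytic condition when $t\ge3$. Coja-Oghlan, van der Hofstad, Krieg, Müller, Riddlesden and Scheftelowitsch [8] gave a polynomial-time algorithm that reaches the same number of tests. Both papers conjecture that this number is optimal among all designs.

We show that for large $t$ the phase transition these papers seek to locate does not exist, once $\theta$ is close enough to $1$.

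### 1.1. Main Result

Fix $t\ge2$ and $\theta\in(0,1)$, and let $k=\lfloor n^\theta\rfloor$. The ground truth $\boldsymbol\sigma\in\{0,1\}^n$ is uniform among the vectors of weight $k$. Boldface marks random quantities, logarithms are natural, and $n\to\infty$ with $t,\theta$ fixed.

A *design* is a list of pools $A_1,\dots,A_m\subseteq[n]$, and test $a$ is positive if $A_a$ contains at least $t$ defectives. Pools are sets, so the deliberate use of multi-edges is excluded, as in [13]. The *success probability* of a design is the probability that the best decoder, efficient or not, outputs $\boldsymbol\sigma$. Let
$$m^*(n,\alpha)=\min\{m:\text{ some design with $m$ tests has success probability at least }\alpha\}.$$
Randomising the design does not change this quantity. A sharp phase transition, wherever it lies, would imply $m^*(n,\alpha)/m^*(n,\alpha')\to1$ for all $\alpha,\alpha'\in(0,1)$.

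**Theorem 1.1.** *There is $t_0$ such that for every $t\ge t_0$ there is $c=c(t)>0$ with the following property. If*
$$1-\frac1{\sqrt t\,\log^{17}t}\le\theta<1,$$
*then for all sufficiently large $n$,*
$$m^*\bigl(n,e^{-t}/3\bigr)\le(1-c)\,m^*(n,1-c).$$

Thus the optimal success probability lies between $e^{-t}/3$ and $1-c$ throughout a window of relative width $c$. In information-theoretic terms, the strong converse fails.

The range of $\theta$ is nearly the largest possible. The threshold conjectured in [8, 13] is $m_{\rm sc}=c_{\rm sc}\,k\log(n/k)$, where
$$c_{\rm sc}=\inf_{d>0}\max\Bigl\{\frac1{h(\mathbb P(\mathrm{Po}(d)\ge t))},\ \frac{\theta}{(1-\theta)\lambda_t(d)}\Bigr\},\qquad \lambda_t(d)=-d\log\bigl(1-\mathbb P(\mathrm{Po}(d)=t-1)\bigr),$$
and $h$ is the binary entropy. If $\mathbb P(\mathrm{Po}(d)\ge t)=1/2$, then $\lambda_t(d)\sim\sqrt{t/2\pi}$ as $t\to\infty$. Hence $c_{\rm sc}=1/\log2$ for large $t$ and $\theta\le1-2/\sqrt t$. In that range the algorithm of [8], whose design has some incidental multi-edges, meets the counting bound $\log_2\binom nk$, and the transition is sharp.

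Two further results explain the phenomenon. The first is a converse that places no restriction on how pools overlap.

**Theorem 1.2.** *Let $t\ge t_0$ and $0.9\le\theta<1$. A design with at most $k\log n/(t^{5/6}\log^7t)$ tests, in which each item joins at most $\sqrt n$ tests, has success probability $o(1)$.*

The second shows what items of larger degree can achieve. Put
$$\Lambda_t=\max_{d>0}\frac dt\log\frac1{\mathbb P(\mathrm{Po}(d)\ge t)},\qquad\lambda_t=\max_{d>0}\lambda_t(d).$$

**Theorem 1.3.** *For all $t\ge2$, $\theta\in(0,1)$ and $\varepsilon>0$ there are a randomised design with at most*
$$(1+\varepsilon)\Bigl(k\log_2\frac nk+\frac{k\log k}{\Lambda_t}\Bigr)$$
*tests and a polynomial-time decoder that succeeds with probability at least $e^{-t}-o(1)$. Moreover, $\Lambda_t\ge t/7$ and $\Lambda_t>\lambda_t$.*

We have $m_{\rm sc}\ge(1-o(1))k\log k/\lambda_t$. So for *every* $t\ge2$ and $\theta$ close to $1$, the success probability does not vanish below $m_{\rm sc}$, and the converse of [13] does not extend to all designs.

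Theorem 1.1 has limitations. We have not computed $t_0$, and the proof only gives $c=t^{-O(t)}$. We do not determine $m^*(n,\alpha)$ asymptotically, and we do not know whether some sharp transition exists for small $t\ge2$, or when multi-edges are unrestricted.

### 1.2. Previous Work

**Deterministic recovery.** Recovery with zero error has been studied since [9]; see De Marco et al. [10]. It requires far more tests than the regime considered here.

**Recovery with high probability (w.h.p.).** The classical case is surveyed in [2]. Its converse for arbitrary designs [4, 6] builds on Aldridge's application of the FKG inequality to disguised items [1]. We also work with such items, which we call masked. For $t\ge2$, being masked is not a monotone event, and [13] identifies this as the obstacle to a general converse.

Tran, McMorrow and Scarlett [17] let each test select its threshold from $\{1,\dots,t\}$. In that model they achieve $(1+o(1))k\log_2(n/k)+O(k\log n/\sqrt t)$ tests, and they prove a converse under regularity conditions on the design.

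**Ideas used here.** Chan et al. [5] lower the threshold by adding a reference group to a pool, and [13] does so with known dummy defectives. The design behind Theorem 1.3 follows [17] in combining a classical first batch with pools that are tested at several thresholds. Section 2 borrows the pigeonhole principle from discrepancy theory [15], and its last step is inspired by Bang's solution of the plank problem [3]. The mechanism behind Theorem 1.1 resembles the failure of the strong converse for mixed channels [18].

### 1.3. Reference Items

Suppose we condition on the labels of the items of very large degree. A test containing $j<t$ defectives among them then behaves like a test of threshold $t-j$. A test containing at least $t$ of them is *saturated* and carries no information about the other items.

We will show that a near-optimal design must lower many thresholds in this way. Since the labels are random, such a design wastes a constant fraction of its tests through saturation. If a constant success probability suffices, we can instead bet on a few fixed reference sets and avoid the waste.

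A *selectable design for $(n',k')$* has $n'$ items, a uniformly random set of $k'$ defectives, and a threshold $t_a\in\{1,\dots,t\}$ for each test $a$. We call it *tame* if

- $0\le n-n'\le n^{0.6}$ and $0\le k-k'\le n^{0.6}$,
- it has at most $k\log n$ tests, and
- each pool has at most $(n/k)\log^2n$ items.

Put $n^\circ=n-t\lfloor n/k\rfloor$ and $k^\circ=k-t$.

**Proposition 1.4.**

*(a) A selectable design for $(n^\circ,k^\circ)$ with $m$ tests and success probability $\alpha$ yields a design for $(n,k)$ with $m+t\lceil\log_2n\rceil$ tests and success probability at least $e^{-t}\alpha-o(1)$. Polynomial-time decoding is preserved.*

*(b) Let $\theta\ge0.9$. A tame selectable design with $m$ tests and success probability $\alpha$ yields a selectable design for $(n^\circ,k^\circ)$ with $m+o(k)$ tests and success probability at least $\alpha-o(1)$.*

Proposition 1.4 and Theorem 1.3 are proved in Section 4.

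### 1.4. Avoiding a Count

Let $\Omega$ be a finite set and $\mu:\Omega\to[0,\infty)$. We write $\mathbb P_\mu$ for the law of a vector $\boldsymbol X$ of independent Poisson variables with means $\mu(y)$. We regard such vectors as configurations of points, and put $\boldsymbol X(A)=\sum_{y\in A}\boldsymbol X(y)$, and similarly $\mu(A)$. Throughout,
$$w=\sqrt t\,\log^2t,\qquad 20\log^2t\le K\le t^{1/4},$$
where $K$ is a free parameter. The following inequality is the core of the paper.

**Proposition 1.5.** *Let $t\ge t_0$ and $\mu>0$. Let $A_1,\dots,A_L\subseteq\Omega$ satisfy $\mu(A_a)\le t\log^2t$, and suppose that at most $L'$ of them have $\mu(A_a)<t-w$. Let $\mathcal U$ be an increasing event with $\mathbb P_{\mu/(6\log t)}(\mathcal U)\ge e^{-\kappa}$. Then*
$$-\log\mathbb P_\mu\bigl(\boldsymbol X\in\mathcal U,\ \boldsymbol X(A_a)\ne t-1\text{ for all }a\bigr)\le\Bigl(\frac{K^2L}{\sqrt t}+\frac{L'}K\Bigr)\log^4t+t^5\kappa .$$

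It matters that all the sets forbid the same count. If $t$ copies of one set of mass $t/3$ forbade $0,1,\dots,t-1$ respectively, the cost would be $\Omega(1)$ per set. Proposition 1.5 with $K=t^{1/6}$ gives a cost of only $t^{-1/6+o(1)}$ per set. The proof is in Section 2.

### 1.5. Masked Items

In a selectable design for $(n',k')$, the *mass* of test $a$ is $d_a=|A_a|\,k'/n'$. Call the test *light* if $t_a=t$ and $d_a<t-w+1$, and *shifted* if $t_a<t$. An item $x$ is *masked* if no test $a$ containing $x$ has exactly $t_a-1$ defectives other than $x$. Changing the label of a masked item changes no outcome.

**Proposition 1.6.** *Let $t\ge t_0$ and $0.9\le\theta<1$. Consider a tame selectable design in which each item joins at most $\sqrt n$ tests. Suppose that it has at most $m$ tests, of which $m_{\rm li}$ are light and $m_{\rm sh}$ are shifted. If*
$$K^2\sqrt t\,\log^6t\cdot m+\frac{t\log^4t}{K}\,m_{\rm li}+t^8\,m_{\rm sh}\le\frac{k\log n}{100},\tag{1}$$
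*then its success probability is $o(1)$, uniformly over all such designs.*

We prove this in Section 3.

### 1.6. Saturated Tests

We now deduce the first two theorems. A pool with more than $(n/k)\log^2n$ items is positive with probability $1-n^{-\omega(1)}$. So in a design with at most $k\log n$ tests, we may replace all such pools by empty ones, losing $o(1)$ in success probability.

*Proof of Theorem 1.2.* Make this replacement and apply Proposition 1.6 with $K=t^{1/6}$, $m_{\rm li}\le m$ and $m_{\rm sh}=0$. ∎

*Proof of Theorem 1.1.* Put
$$\delta=t^{-9},\qquad\pi=\mathbb P(\mathrm{Po}(\delta/4)\ge t),\qquad c=\delta\pi/48,\qquad m=m^*(n,1-c).$$
Theorem 1.3 with $\varepsilon=1/t$ gives
$$m^*(n,e^{-t}/3)\le m_1:=k\log_2(n/k)+9k\log n/t\le k\log n.$$
If $m\ge m_1+k\log n/t$, then $m_1\le m/(1+1/t)$ and we are done. So assume that
$$m\le k\log_2(n/k)+10k\log n/t\le k\log n.\tag{2}$$
By counting outcome vectors, $2^m\ge(1-c)\binom nk$, so $m=\Omega(k\log n)$.

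Take an optimal design with $m$ tests, and empty its oversized pools as above. Let $R$ be the set of items that join more than $\sqrt n$ tests. Then $|R|\le\sqrt n\log^3n\le n^{0.6}$. Let $\boldsymbol o_a$ be the number of defectives in $A_a\cap R$.

Condition on the labels $\rho$ of $R$ and discard the saturated tests. What remains is a tame selectable design $G_\rho$ on $[n]\setminus R$, with thresholds $t-o_a$ and parameters $(n',k')$, say. Call $\rho$ *good* if $G_\rho$ has success probability at least $1/2$. By Markov's inequality, $\rho$ is good with probability at least $1-3c$.

*Step 1: if $\rho$ is good, then $G_\rho$ has few light tests.* By the Chernoff bound, a light test is positive with probability at most $1/1000$. So with probability at least $3/4$, at most $m_{\rm li}/250$ light tests are positive. There are at most $2^{m-m_{\rm li}/2}$ outcome vectors with this property. Decoding must succeed on them with probability at least $1/4$, whence
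$$2^{m-m_{\rm li}/2}\ge\frac14\binom{n'}{k'}.$$
Since $\log_2\binom{n'}{k'}\ge k\log_2(n/k)-o(k\log n)$, inequality (2) gives $m_{\rm li}\le21k\log n/t$.

*Step 2: if $\rho$ is good, then $G_\rho$ has many shifted tests.* Choose $K=\log^5t$. By (2) and the assumption on $\theta$, the first term in (1) is at most
$$\sqrt t\,\log^{16}t\Bigl(\frac2{\sqrt t\,\log^{17}t}+\frac{10}t\Bigr)k\log n.$$
By Step 1, the second term is at most $21k\log n/\log t$. For large $t$ these two terms sum to at most $k\log n/200$. As $\rho$ is good, Proposition 1.6 shows that (1) fails. Hence
$$m_{\rm sh}\ge\frac{k\log n}{200\,t^8}\ge\delta m.$$

*Step 3: many tests are saturated.* By Step 2, $\sum_a\mathbb P(\boldsymbol o_a\ge1)\ge\delta m/2$. Hence at least $\delta m/4$ tests have $\mathbb E\boldsymbol o_a\ge\delta/4$, that is, $|A_a\cap R|\ge\delta n/(4k)$. By Poisson approximation, each of them is saturated with probability at least $\pi-o(1)\ge\pi/2$. The expected fraction of saturated tests is therefore at least $\delta\pi/8=6c$. So this fraction is at least $2c$ with probability at least $4c$.

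As $4c>3c$, there is a good $\rho$ for which $G_\rho$ has at most $(1-2c)m$ tests. Apply Proposition 1.4(b) and then (a) to $G_\rho$. This gives a design with $(1-2c)m+o(k)\le(1-c)m$ tests and success probability at least $e^{-t}/2-o(1)\ge e^{-t}/3$. ∎

## 2. Proof of Proposition 1.5 (Avoiding a Count)

Write $D(\cdot\|\cdot)$ for relative entropy. We construct a random configuration that always lies in the desired event, and bound its relative entropy with respect to $\mathbb P_\mu$. By (A1) in Appendix A, this suffices. In this section, implicit constants are absolute and $t$ is large.

### 2.1. Three Kinds of Sets

Let $F$ initially consist of the points of $\Omega$ that lie in more than $\sqrt t$ of the sets. As long as some $a$ satisfies $0<\mu(A_a\setminus F)<1$, add $A_a$ to $F$. Each index is used at most once, so in the end
$$\mu(F)\le L\sqrt t\,\log^2t+L\le2L\sqrt t\,\log^2t.\tag{3}$$
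Every point outside $F$ lies in at most $\sqrt t$ sets.

Put $\mu^*=\frac12\mu|_{\Omega\setminus F}$ and $\ell_a=\mu^*(A_a)$. Each index $a$ is of one of three kinds:

- *rigid* if $\ell_a=0$, that is, $A_a\subseteq F$;
- *intermediate* if $1/2\le\ell_a<t/20$;
- *soft* if $\ell_a\ge t/20$.

Rigid sets will be handled by a divisibility argument, and the others by adding points outside $F$.

### 2.2. Blocks

Let $b\ge2$ be the least integer that does not divide $t-1$. Since $\operatorname{lcm}(1,\dots,j)\ge2^{j-1}$, we have $b\le2+\log_2t$, and thus $4b\le6\log t$. Put
$$\mu_0=\frac\mu{4b},\qquad\mu_1=\mu_0+\frac{\mu|_F}{2b},\qquad\text{so that}\qquad b(\mu_0+\mu_1)+\mu^*=\mu.\tag{4}$$

By monotonicity, $\mathbb P_{\mu_0}(\mathcal U)\ge e^{-\kappa}$. By (A4), there is a pair $(\boldsymbol X^0,\boldsymbol Z)$ with $\boldsymbol Z\ge0$ such that $\boldsymbol X^0\sim\mathbb P_{\mu_0}$ and $\boldsymbol X^0+\boldsymbol Z\sim\mathbb P_{\mu_0}(\cdot\mid\mathcal U)$. Let $\nu=\mathbb E\boldsymbol Z$ and $\varphi(x)=(1+x)\log(1+x)-x$. By (A2),
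$$\sum_y\mu_0(y)\,\varphi\Bigl(\frac{\nu(y)}{\mu_0(y)}\Bigr)\le D(\boldsymbol X^0+\boldsymbol Z\,\|\,\mathbb P_{\mu_0})\le\kappa.\tag{5}$$

Put $\gamma=\mu|_F/(2b)+t^2\nu$. Let $\boldsymbol u$ be uniform on $[K/\sqrt t,\,2K/\sqrt t]\subseteq[0,1]$. Given $\boldsymbol u=u$, a *block* is a configuration
$$\boldsymbol B=\boldsymbol X^0+\boldsymbol Z+\boldsymbol X^1,\qquad\boldsymbol X^1\sim\mathbb P_{\mu_0+(1+u)\gamma}\ \text{ independent of }(\boldsymbol X^0,\boldsymbol Z).$$
Every block lies in $\mathcal U$. The term $t^2\nu$ ensures that a set which $\boldsymbol Z$ has a fair chance of meeting receives far more than $t$ points anyway.

**Claim 2.1.** *For every $u$, we have $b\,D(\boldsymbol B\|\mathbb P_{\mu_0+\mu_1})\le8K^2Lt^{-1/2}\log^2t+t^5\kappa$.*

*Proof.* The intensity of $\boldsymbol X^1$ lies between $\mu_1$ and $\mu_1+u\mu_1|_F+2t^2\nu$. Using (A2), (A3), $\mu_1\ge\mu_0$ and (5), we obtain
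$$D(\boldsymbol X^1\|\mathbb P_{\mu_1})\le u^2\mu_1(F)+8t^4\sum_y\mu_1(y)\,\varphi\Bigl(\frac{\nu(y)}{\mu_1(y)}\Bigr)\le\frac{u^2\mu(F)}b+8t^4\kappa.$$
By data processing, $D(\boldsymbol B\|\mathbb P_{\mu_0+\mu_1})\le\kappa+D(\boldsymbol X^1\|\mathbb P_{\mu_1})$. Now use (3), $u^2\le4K^2/t$ and $9b\le t$. ∎

### 2.3. Coupling the Blocks

Define the *pattern* of a block by
$$\Pi(B)=\bigl(\mathbf 1\{B(A_a)>(t-1)/b\}\bigr)_{a\text{ rigid}}.$$
Given $u$, draw a block $\boldsymbol B_1$. Then draw $\boldsymbol B_2,\dots,\boldsymbol B_b$ independently from the law of a block conditioned on having the pattern $\Pi(\boldsymbol B_1)$.

Each $\boldsymbol B_i$ has the law of a block, so we may write $\boldsymbol B_i=\boldsymbol X_i^0+\boldsymbol Z_i+\boldsymbol X_i^1$ as above. Relative to $b$ independent blocks, the joint law has density $\mathbb P(\Pi(\boldsymbol B)=z)^{1-b}$ on tuples with common pattern $z$. With $H$ denoting Shannon entropy, it follows that, given $u$,
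$$D\bigl((\boldsymbol B_i)_{i\le b}\,\big\|\,\mathbb P_{\mu_0+\mu_1}^{\otimes b}\bigr)=(b-1)H(\Pi(\boldsymbol B))+b\,D(\boldsymbol B\|\mathbb P_{\mu_0+\mu_1}).\tag{6}$$

Let $\boldsymbol X^*\sim\mathbb P_{\mu^*}$ be independent of everything so far, and define the *initial counts*
$$\boldsymbol N_a=\sum_{i\le b}\boldsymbol B_i(A_a)+\boldsymbol X^*(A_a).$$
Suppose that $a$ is rigid. Then $\boldsymbol X^*(A_a)=0$, and all the $\boldsymbol B_i(A_a)$ lie on the same side of the non-integer $(t-1)/b$. Therefore **$\boldsymbol N_a\ne t-1$ for every rigid $a$**, and coordinate $a$ of the pattern equals $\mathbf 1\{\boldsymbol N_a\ge t\}$.

Leaving out the $\boldsymbol Z_i$, the mean of $\boldsymbol N_a$ given $u$ is
$$M_a(u)=\mu(A_a)/2+(1+u)\,b\gamma(A_a)+\ell_a.$$
Call $a$ *critical* if it is not soft and $|M_a(u)-(t-1)|<w$.

**Claim 2.2.**

*(i) The expected number of critical indices is at most $20L'\log^2t/K$.*

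*(ii) Fix $u$, and let $a$ be neither soft nor critical. With probability at least $1-2/t$, we have $\boldsymbol N_a\ge t$ if $M_a(u)>t-1$, and $\boldsymbol N_a\le t-1-w/2$ if $M_a(u)<t-1$.*

*Proof.* (i) We have $b\gamma(A_a)\ge\mu(A_a\cap F)/2$ and $\mu(A_a)=\mu(A_a\cap F)+2\ell_a$. So for $a$ not soft,
$$\mu(A_a)+u\,b\gamma(A_a)\le M_a(u)\le t/10+3b\gamma(A_a).$$
If $b\gamma(A_a)<t/10$, then $M_a(u)\le0.4t$ and $a$ is never critical. Otherwise $M_a$ is affine in $u$ with slope at least $t/10$, so $a$ is critical with probability at most
$$\frac{20w/t}{K/\sqrt t}=\frac{20\log^2t}K.$$
If in addition $\mu(A_a)\ge t-w$, then $M_a(u)\ge t-w+K\sqrt t/10\ge t+w$, and again $a$ is never critical.

(ii) Consider the $b+1$ Poisson variables $(\boldsymbol X_i^0+\boldsymbol X_i^1)(A_a)$ and $\boldsymbol X^*(A_a)$, whose means sum to $M_a(u)$. If one of the means exceeds $2t$, then $\boldsymbol N_a\ge t$ except with probability $t^{-2}$.

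Otherwise, by the Chernoff bound, each variable is within $w/(4b)$ of its mean except with probability $\exp(-\Omega(\log^2t))\le t^{-2}$. When all of them are, their sum is within $w/2$ of $M_a(u)$. Since $\boldsymbol Z_i\ge0$, this settles the case $M_a(u)>t-1$.

If $M_a(u)<t-1$, then $bt^2\nu(A_a)\le t$. By Markov's inequality, all the $\boldsymbol Z_i(A_a)$ then vanish except with probability $1/t$. ∎

By Claim 2.2 and the subadditivity of entropy,
$$\mathbb E_{\boldsymbol u}\,H(\Pi(\boldsymbol B))\le\frac{20L'\log^2t}K+L\,h(2/t).\tag{7}$$

### 2.4. Firing

For every non-rigid $a$, independently draw a point $\boldsymbol y_a$ with law $\mu^*|_{A_a}/\ell_a$. Start from the configuration $\sum_i\boldsymbol B_i+\boldsymbol X^*$. An index that has not yet fired is *ready* if

- it is soft and its current count is at least $t-1$, or
- it is intermediate and its current count equals $t-1$.

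While some index is ready, *fire* the least such $a$ by adding the point $\boldsymbol y_a$.

A fired index has count at least $t$ from then on, and rigid counts never change. So the final configuration has no count equal to $t-1$, and it lies in $\mathcal U$. Write it as $\sum_i\boldsymbol B_i+\boldsymbol X^{**}$, and let $\boldsymbol T$ be the set of intermediate indices that fired.

**Claim 2.3.** $\mathbb E|\boldsymbol T|\le40L'\log^2t/K+6L/t$.

*Proof.* For intermediate $a$, let $\boldsymbol s_a$ be the number of soft indices $a'$ with $\boldsymbol y_{a'}\in A_a$. This is a sum of independent indicators with mean at most
$$\frac{20}t\sum_{a'}\mu^*(A_a\cap A_{a'})\le\frac{20\sqrt t\,\ell_a}t\le\sqrt t.$$
So $\boldsymbol s_a\le w/4$ except with probability $1/t$.

Call an intermediate index $a$ *safe* if $\boldsymbol N_a\ge t$, or if $\boldsymbol N_a\le t-1-w/2$ and $\boldsymbol s_a\le w/4$. By Claim 2.2, the expected number of unsafe intermediate indices is at most $20L'\log^2t/K+3L/t$.

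If a safe index $a$ fires, then $A_a$ contains $\boldsymbol y_{a'}$ for at least $w/4$ indices $a'\in\boldsymbol T$. Each of these points lies in at most $\sqrt t$ sets. Hence $\boldsymbol T$ contains at most $4\sqrt t\,|\boldsymbol T|/w\le|\boldsymbol T|/2$ safe indices. So $|\boldsymbol T|$ is at most twice the number of unsafe ones. ∎

**Claim 2.4.** *The relative entropy of $\boldsymbol X^{**}$ with respect to $\mathbb P_{\mu^*}$, conditionally on $\boldsymbol u$ and the blocks, has expectation at most $26L/\sqrt t+\log(2t^2)\,\mathbb E|\boldsymbol T|$.*

*Proof.* Condition on $\boldsymbol u$ and the blocks. A soft index fires if and only if its final count is at least $t$. So the values $\boldsymbol X^{**}=z$ and $\boldsymbol T=T$ determine the set $T^+$ of all fired indices.

Let $\delta_y$ denote a single point at $y$, and note that $\mathbb P_{\mu^*}(z-\delta_y)\,\mu^*(y)=z(y)\,\mathbb P_{\mu^*}(z)$. Summing over the possible added points $y_a\in A_a$ gives
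$$\mathbb P(\boldsymbol X^{**}=z,\boldsymbol T=T)\le\sum_{(y_a)_{a\in T^+}}\mathbb P_{\mu^*}\Bigl(z-\sum_{a\in T^+}\delta_{y_a}\Bigr)\prod_{a\in T^+}\frac{\mu^*(y_a)}{\ell_a}\le\mathbb P_{\mu^*}(z)\prod_{a\in T^+}\frac{z(A_a)}{\ell_a}.$$
Compare the law of $(\boldsymbol X^{**},\boldsymbol T)$ with the product of $\mathbb P_{\mu^*}$ and the law $T\mapsto t^{-|T|}(1+1/t)^{-L}$ on subsets of $[L]$. By data processing, the quantity to be bounded is at most
$$\frac Lt+\log t\cdot\mathbb E|\boldsymbol T|+\mathbb E\sum_{a\in\boldsymbol T^+}\log\frac{\boldsymbol X^{**}(A_a)}{\ell_a}.$$

Let $\boldsymbol J_a$ be the number of added points in $A_a$, so that $\sum_a\boldsymbol J_a\le\sqrt t\,L$. For soft $a$, the logarithm is at most
$$\frac{|\boldsymbol X^*(A_a)-\ell_a|}{\ell_a}+\frac{20\boldsymbol J_a}t,$$
and the first summand has mean at most $\sqrt{20/t}$. For $a\in\boldsymbol T$ we have $\boldsymbol X^*(A_a)\le t$ and $\ell_a\ge1/2$, so the logarithm is at most $\log(2t)+\boldsymbol J_a/t$. Summing proves the claim. ∎

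*Proof of Proposition 1.5.* By (4), under $\mathbb P_{\mu_0+\mu_1}^{\otimes b}\otimes\mathbb P_{\mu^*}$ the sum of the $b+1$ components has law $\mathbb P_\mu$. For every $u$, the sum of $\boldsymbol B_1,\dots,\boldsymbol B_b,\boldsymbol X^{**}$ lies in the desired event. Apply (A1) and the chain rule, and average over $\boldsymbol u$. By (6), (7) and Claims 2.1, 2.3 and 2.4, the negative logarithm of the desired probability is at most
$$O(\log^3t)\Bigl(\frac{K^2L}{\sqrt t}+\frac{L'}K\Bigr)+t^5\kappa.$$
For large $t$, this is the assertion. ∎

## 3. Proof of Proposition 1.6 (Masked Items)

Put $p=k'/n'=n^{\theta-1+o(1)}$. Until Section 3.4, each item is defective independently with probability $p$. The mass of a set of items is $p$ times its size. We write $\partial x$ for the set of tests containing $x$. Implicit constants may now depend on $t$ and $\theta$.

### 3.1. Typical Items

Call a test *ordinary* if $t_a=t$ and $d_a\le t\log^2t$. Give each non-empty test the cost
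$$\chi_a=\begin{cases}\bigl(K^2/\sqrt t+\mathbf 1\{a\text{ is light}\}/K\bigr)\log^4t&\text{if $a$ is ordinary},\\ 1/d_a&\text{if }t_a=t\text{ and }d_a>t\log^2t,\\ t^8/d_a&\text{if $a$ is shifted}.\end{cases}$$
Then $\sum_ad_a\chi_a$ is at most the left side of (1). Averaged over the items $x$, the sum $\sum_{a\in\partial x}\chi_a$ equals $\sum_ad_a\chi_a/k'$, and $\sum_{a\in\partial x}1/d_a$ is at most $k\log n/k'$. By Markov's inequality, at least half of the items are *typical*, meaning that
$$\sum_{a\in\partial x}\chi_a\le\frac{\log n}{20},\qquad\sum_{a\in\partial x}\frac1{d_a}\le10\log n.\tag{8}$$

**Lemma 3.1.** *A typical item is masked with probability at least $n^{-1/20-o(1)}$.*

We prove the lemma in the next two subsections. Fix a typical item $x$. From now on, only tests in $\partial x$ are considered. We remove $x$ from their pools, keeping the notation $A_a$ and the original values $d_a$.

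By (8) and tameness, $1/(10\log n)\le d_a\le2\log^2n$. There are $O(\log^3n)$ tests, of total mass $O(\log^5n)$, and the ordinary tests have total mass $O(\log n)$.

### 3.2. Exposing an Exceptional Region

A Poisson process may use an item twice. The probability we seek is polynomially small, so a total variation bound cannot dispose of this. We therefore first expose the items for which repetition could matter.

Put $\eta=\log^{-1/10}n$, and call a test *tiny* if $d_a<\eta$. By (8), there are at most $10\eta\log n$ tiny tests. Let $W_0$ be the union of their pools. Partition $\bigcup_aA_a\setminus W_0$ into *cells* according to membership in the ordinary tests. Let $W$ be the union of $W_0$ and all cells with fewer than $p^{-1/2}$ items.

Only $n^{o(1)}$ cells lie in at most $\sqrt{\log n}$ ordinary tests, so the small ones among them have total mass $n^{o(1)}\sqrt p=o(1)$. The cells that lie in more ordinary tests have total mass $O(\sqrt{\log n})$. Hence
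$$p|W|=O(\eta^2\log n).$$

Call a test *swamped* if it is tiny or $p|A_a\cap W|\ge\eta/3$.

**Claim 3.2.** *With probability at least $n^{-o(1)}$, the set $Y$ of defectives in $W$ has both of the following properties:*

*(i) $|Y\cap A_a|\ge t$ for every swamped test $a$;*

*(ii) the tests with $1\le|Y\cap A_a|<t$ satisfy $\sum1/d_a=o(\log n)$.*

*Proof.* For $y\in W$, put
$$\beta(y)=\frac p\eta+\sum_{a\text{ tiny}:\ y\in A_a}\frac p{d_a}.$$
Then $\beta(W)=O(\eta\log n)$ and $p\le\beta(y)=O(p\log n)$. Every swamped test has $\beta(A_a\cap W)\ge1/3$.

Choose $\boldsymbol S\in[\eta^{-1/4},\eta^{-1/2}]$ with $\log\boldsymbol S$ uniformly distributed. Given $\boldsymbol S$, put each $y\in W$ into $\boldsymbol Y$ independently with probability $\boldsymbol S\beta(y)$. The relative entropy of $\boldsymbol Y$ with respect to the true law of the defectives in $W$ is at most
$$\mathbb E\sum_{y\in W}\boldsymbol S\beta(y)\log\frac{\boldsymbol S\beta(y)}p=O(\eta^{1/2}\log n\log\log n)=o(\log n).$$

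A swamped test violates (i) with probability $\exp(-\Omega(\eta^{-1/4}))$. By the union bound, $\boldsymbol Y$ satisfies (i) w.h.p.

Now take any test that meets $W$. The logarithm of the conditional mean $\boldsymbol S\beta(A_a\cap W)$ is uniform on an interval of length $\frac14\log(1/\eta)\to\infty$. So w.h.p. this mean is $o(1)$ or $\omega(1)$, and therefore $\mathbb P(1\le|\boldsymbol Y\cap A_a|<t)=o(1)$ uniformly in $a$. By (8) and Markov's inequality, $\boldsymbol Y$ satisfies (ii) w.h.p. The claim follows from (A1). ∎

### 3.3. The Remaining Items

*Proof of Lemma 3.1.* Condition on a set $Y$ as in Claim 3.2. Let $\Omega=\bigcup_aA_a\setminus W$, and let $\mu\equiv p$ on $\Omega$.

Tests with $|Y\cap A_a|\ge t$ cannot prevent $x$ from being masked. Every other test is not swamped, and so
$$\mu(A_a\cap\Omega)\ge d_a-\eta/2\ge\max\{d_a/2,\ d_a-1\}.\tag{9}$$
Split these other tests into two classes. Let $\mathcal O$ consist of the ordinary tests with $Y\cap A_a=\emptyset$, and let $\mathcal E$ consist of the rest. Let $\mathcal U$ be the increasing event that, for every $a\in\mathcal E$, the configuration contains at least $t$ *distinct* items of $A_a\cap\Omega$. Define
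$$\mathcal S=\mathcal U\cap\{X(A_a\cap\Omega)\ne t-1\text{ for all }a\in\mathcal O\}.$$
If the set of defectives in $\Omega$ belongs to $\mathcal S$, then $x$ is masked.

*The Poisson estimate.* Under $\mathbb P_{\mu/(6\log t)}$, the number of distinct items in $A_a\cap\Omega$ is binomial, with mean $\xi_a\ge d_a/(13\log t)$ by (9). Let $e^{-g_a}$ be the probability that it is at least $t$.

- If $d_a>t\log^2t$, the Chernoff bound gives $g_a\le2e^{-\xi_a/8}$. Hence $t^5g_a\le1/d_a$.
- If $d_a\le t\log^2t$, restrict to a subset of the items for which the mean $\xi'$ lies in $[\frac12\min(\xi_a,1),1]$. Exactly $t$ of them occur with probability at least $(\xi'/t)^t/3$. Thus $g_a\le2+t\log(2t)+t\log^+(13\log t/d_a)$, and so $t^5g_a\le t^8/d_a$.

By (A4), we may take $\kappa=\sum_{a\in\mathcal E}g_a$ in Proposition 1.5. By (9), every $a\in\mathcal O$ with $\mu(A_a\cap\Omega)<t-w$ is light. Every $a\in\mathcal E$ is either non-ordinary or counted in Claim 3.2(ii). Hence Proposition 1.5 and (8) give
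$$-\log\mathbb P_\mu(\mathcal S)\le\sum_{a\in\partial x}\chi_a+t^8\cdot o(\log n)\le\Bigl(\frac1{20}+o(1)\Bigr)\log n.$$

*From Poisson to Bernoulli.* The set $\Omega$ is a union of cells, each with at least $p^{-1/2}$ items. Under $\mathbb P_\mu$, there are more than $\log^6n$ points with probability $n^{-\omega(1)}$.

Consider cell counts $(j_C)_C$ with total at most $\log^6n$. The ratio of their Bernoulli probability to their Poisson probability is at least
$$\bigl((1-p)e^p\bigr)^{|\Omega|}\prod_C\bigl(1-j_C/|C|\bigr)^{j_C}=1-o(1).$$
The cell counts determine the counts of all tests in $\mathcal O$. Given the cell counts, the Poisson model samples each cell with replacement, and the Bernoulli model samples it without replacement. We can couple the two so that the Bernoulli sample contains every item of the Poisson sample. So $\mathcal U$ is conditionally at least as likely in the Bernoulli model.

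Therefore $\mathcal S$ has Bernoulli probability at least $n^{-1/20-o(1)}$. Together with Claim 3.2, this proves the lemma. ∎

### 3.4. Many Masked Items

*Proof of Proposition 1.6.* For typical $x$, let $U_x$ consist of $x$ and all items that share a test with it. Since $\theta\ge0.9$, we have $|U_x|\le n^{0.1+o(1)}$. By the degree bound, each item lies in at most $n^{0.6+o(1)}$ of the sets $U_x$. So we can greedily choose $n^{0.3-o(1)}$ typical items whose sets $U_x$ are pairwise disjoint.

For these items, the labels and the events of being masked are all independent. Recall that $p\ge n^{-0.1-o(1)}$. By Lemma 3.1 and the Chernoff bound, with probability at least $1-\exp(-n^{0.1})$ the chosen items include a masked defective and at least $n^{0.2}$ masked non-defectives.

The event that there are exactly $k'$ defectives has probability at least $1/(n'+1)$. So the same conclusion holds w.h.p. for a uniformly random set of $k'$ defectives.

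No two chosen items share a test. Hence we can exchange the masked defective with any of the masked non-defectives without changing an outcome. W.h.p., therefore, at least $n^{0.2}$ equally likely vectors explain the outcomes, and every decoder succeeds with probability $o(1)$. ∎

## 4. Proofs of Proposition 1.4 and Theorem 1.3 (Reference Items)

*Proof of Proposition 1.4.* (a) Set aside disjoint sets $R_1,\dots,R_t$, each of $\lfloor n/k\rfloor$ items. With probability $e^{-t}+o(1)$, each of them contains exactly one defective. Given this event, the other $n^\circ$ items contain a uniformly random set of $k^\circ$ defectives. A test of threshold $j$ on these items is simulated by adding $R_1\cup\dots\cup R_{t-j}$ to its pool.

To find the defective in $R_i$, number the elements of $R_i$ in binary. For each digit, test the elements in which this digit is $1$, together with all the sets $R_{i'}$ for $i'\ne i$.

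(b) Let the given design have parameters $(n',k')$, and call its items *positions*. Put $g=\lceil n^{0.8}\rceil$. By a uniformly random bijection, fill the positions with $g$ fictitious items and $n'-g$ of the $n^\circ$ real items. Test each of the $(1+o(1))g$ leftover real items individually with threshold $1$.

This reveals the number $\boldsymbol j$ of leftover defectives. W.h.p., $n^{0.7}/2\le\boldsymbol j=o(g)$, and then $\boldsymbol i=k'-k^\circ+\boldsymbol j$ lies in $[0,g]$. Declare the first $\boldsymbol i$ fictitious items defective. Because the bijection is random, the positions now carry a uniformly random vector of weight $k'$.

A test without fictitious items is performed as it stands. For any other test, we test its real items at all thresholds $1,\dots,t$. The decoder can then compute the intended outcome and apply the original decoder.

By tameness, the expected number of tests containing a fictitious item is $O(g\log^3n)$. So w.h.p. there are at most $n^{0.85}=o(k)$ of them. By averaging, some fixed bijection has this property and gives success probability at least $\alpha-o(1)$. ∎

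*Proof of Theorem 1.3.* The inequalities for $\Lambda_t$ are checked in Appendix B. By Proposition 1.4(a), it suffices to give a selectable design for $(n^\circ,k^\circ)$ that is decoded w.h.p. in polynomial time.

We use the noiseless case of [7, Theorem 1.1]. For every $\varepsilon'>0$ and large $n$, it provides a randomised design of at most $(1+\varepsilon')k\log_2(n/k)$ classical tests and a polynomial-time decoder that misclassifies fewer than $\varepsilon'k$ items with probability at least $1-\varepsilon'$. The result applies to $(n^\circ,k^\circ)$ after adding fictitious items with known labels and shuffling, since their effect on a classical test is known. Letting $\varepsilon'\to0$ slowly, we obtain an estimate $\tau$ that has $o(k)$ errors w.h.p. Condition on the ground truth and on such a $\tau$.

Let $d$ attain $\Lambda_t$, and put
$$q=\mathbb P(\mathrm{Po}(d)\ge t),\qquad\Delta=\Bigl\lceil\frac{(1+\varepsilon/2)\log k}{\log(1/q)}\Bigr\rceil.$$
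We add $\Delta$ independent layers of tests. In each layer, every item joins one of $\lceil k/d\rceil$ pools uniformly at random, and every pool is tested at all thresholds $1,\dots,t$. This takes $(1+\varepsilon/2+o(1))\,k\log k/\Lambda_t$ tests.

A layer *supports* $x$ if the pool of $x$ contains exactly $j$ other items $y$ with $\tau_y=1$, for some $j\le t-1$, and is positive at threshold $j+1$. For a small constant $\zeta>0$, declare $x$ defective if and only if more than $\zeta\Delta$ layers support it.

A layer is *spoilt* for $x$ if the pool of $x$ contains another item that $\tau$ misclassifies. Layers are spoilt independently with probability $o(1)$. So more than $\zeta\Delta$ of them are spoilt with probability at most $2^\Delta o(1)^{\zeta\Delta}=n^{-\omega(1)}$. W.h.p. this happens for no item.

An unspoilt layer supports $x$ exactly when $x$ is defective and its pool has at most $t-1$ other defectives. So no non-defective is declared defective.

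For a defective $x$, the pool has at most $t-1$ other defectives with probability $1-q+o(1)$, independently in each layer. By the Chernoff bound, the probability that at most $2\zeta\Delta$ layers have this property is at most $k^{-1-\varepsilon/4}$, provided $\zeta$ is small enough. A union bound over the defectives completes the proof. ∎

**Remark 4.1.** If items are counted with multiplicity, as the formal model of [8] permits, then for $t\in\{2,3\}$ every threshold $j\le t$ is simulated by multiplicity $\lceil t/j\rceil$. The design above then needs no reference sets and succeeds w.h.p. In that model, $m_{\rm sc}$ is therefore not optimal for $t\in\{2,3\}$ and $\theta$ close to $1$.

## Appendix A. Probabilistic Toolbox

**(A1)** Relative entropy is convex and satisfies the chain rule and the data-processing inequality. In particular, $Q(E)=1$ implies $-\log P(E)\le D(Q\|P)$, and $Q(E)\ge1/2$ implies $-\log P(E)\le2D(Q\|P)+2\log2$.

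**(A2)** For $\mu>0$ and $\nu\ge0$,
$$D(\mathbb P_{\mu+\nu}\|\mathbb P_\mu)=\sum_y\mu(y)\,\varphi\bigl(\nu(y)/\mu(y)\bigr).$$
Every law $Q$ with mean $\mu+\nu$ satisfies $D(Q\|\mathbb P_\mu)\ge D(\mathbb P_{\mu+\nu}\|\mathbb P_\mu)$. Indeed, $\log(\mathbb P_{\mu+\nu}/\mathbb P_\mu)$ is affine in the configuration, so the difference equals $D(Q\|\mathbb P_{\mu+\nu})$.

**(A3)** On $[0,\infty)$, the function $\varphi$ is increasing and convex, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(x)=1/(1+x)$. Hence, for $s\ge1$,
$$\varphi(x)\le x^2/2,\qquad\varphi(sx)\le s^2\varphi(x),\qquad\varphi(x+x')\le2\varphi(x)+2\varphi(x').$$
Moreover, $s\mapsto s\varphi(x/s)$ is non-increasing on $(0,\infty)$.

**(A4)** Increasing events are positively correlated under a product measure [12]. Hence conditioning on an increasing event yields a stochastically larger law. By Strassen's theorem [16], the two laws can be coupled so that the conditioned configuration contains the unconditioned one.

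**(A5)** (Chernoff bounds [14, Chapter 2].) Let $\boldsymbol X$ be Poisson, hypergeometric, or a sum of independent indicators, with mean $\xi$. Then
$$\mathbb P(\boldsymbol X\ge\xi+s)\le e^{-s^2/(2\xi+2s/3)},\qquad\mathbb P(\boldsymbol X\le\xi-s)\le e^{-s^2/(2\xi)}.$$
For $0<r<r'<1$, we also have $\mathbb P(\mathrm{Bin}(N,r')\le rN)\le e^{-N D(\mathrm{Be}(r)\|\mathrm{Be}(r'))}$.

## Appendix B. Comparison of the Constants

We verify that $\Lambda_t\ge t/7$ and $\Lambda_t>\lambda_t$.

**The case $t=2$.** Taking $d=1$ gives $\Lambda_2\ge-\frac12\log(1-2/e)>0.66$. Expanding the logarithm and maximising term by term,
$$\lambda_2=\max_d\sum_{j\ge1}\frac{d^{j+1}e^{-jd}}j\le\sum_{j\ge1}\frac{(1+1/j)^{j+1}e^{-j-1}}j<0.542+0.085+0.031<0.66,$$
where $0.031$ bounds the terms with $j\ge3$.

**The case $t\ge3$.** Let $r=\mathbb P(\mathrm{Po}(d)=t-1)$. Then $r\le2e^{-2}$, so $-\log(1-r)\le1.17r$. By Stirling's formula, $dr=t\,\mathbb P(\mathrm{Po}(d)=t)\le\sqrt{t/2\pi}$. Thus $\lambda_t<0.47\sqrt t$.

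For $t=3$, taking $d=1$ gives $\Lambda_3\ge-\frac13\log(1-5/(2e))>0.84>0.47\sqrt3$.

For $t\ge4$, take $d=t/3$. Then
$$\mathbb P(\mathrm{Po}(d)\ge t)\le\frac32\,\mathbb P(\mathrm{Po}(d)=t)\le\frac3{2\sqrt{2\pi t}}\,e^{-(\log3-2/3)t}.$$
Hence $\Lambda_t\ge t/7+0.4\ge2\sqrt{0.4\,t/7}>0.47\sqrt t$. ∎
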